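\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\title[Hamilton cycles in expanding digraphs]{Hamilton cycles in expanding digraphs of constant minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that for every $\nu>0$ there is a constant $d$ such that a digraph with $n$ vertices and at least $\nu n^2$ edges is Hamiltonian if $e(S,T)\ge d\min\{|S|,|T|\}$ whenever $|S|+|T|\ge n-\nu\min\{|S|,|T|\}$. So in the robust expander theorem of K\"uhn, Osthus and Treglown both the linear minimum degree and the linear robustness can be replaced by constants, provided that the edge density stays positive. It follows that Nash-Williams' digraph analogue of Chv\'atal's theorem holds for all $n$ with an error of $\eta i+O_\eta(1)$ in the $i$th condition, instead of $\eta n$. For P\'osa-type conditions we reduce the error to $8\sqrt i$ away from the middle of the degree sequence.
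\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The theorems of P\'osa~\cite{posa} and Chv\'atal~\cite{chvatal} go far beyond Dirac's theorem because they tolerate vertices of very small degree. For example, a graph on $n\ge3$ vertices is Hamiltonian if its $i$th smallest degree exceeds $i$ for all $i<n/2$. Nash-Williams asked for a directed version. Throughout, $d^+_1\le\dots\le d^+_n$ and $d^-_1\le\dots\le d^-_n$ denote the out- and indegrees of a digraph. Digraphs have no loops or multiple edges, but may have $2$-cycles.

\begin{conj}[Nash-Williams~\cite{nw}]\label{conj:nw}
A strongly connected digraph on $n\ge3$ vertices is Hamiltonian if for all $i<n/2$
\begin{itemize}
\item $d^+_i\ge i+1$ or $d^-_{n-i}\ge n-i$,
\item $d^-_i\ge i+1$ or $d^+_{n-i}\ge n-i$.
\end{itemize}
\end{conj}

K\"uhn, Osthus and Treglown~\cite{KOT} proved this for large $n$ with an error term of $\eta n$ in every condition. Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} showed that the first alternatives can then be capped at $n/2$, and Lo and Patel~\cite{LP} reduced the error to $O(n^{26/27})$. In all these results the error does not depend on $i$, so the minimum degree has to grow with $n$. Our first result has an error which does not depend on $n$.

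\begin{thm}\label{thm:chvatal}
For every $\eta>0$ there is an integer $C$ such that the following holds, where $s_i:=\lceil\eta i\rceil+C$. Let $G$ be a digraph on $n\ge3$ vertices such that for all $i<n/2$
\begin{itemize}
\item $d^+_i\ge i+s_i$ or $d^-_{n-i-s_i}\ge n-i$,
\item $d^-_i\ge i+s_i$ or $d^+_{n-i-s_i}\ge n-i$.
\end{itemize}
Then $G$ is Hamiltonian. Moreover, $G$ contains cycles of all lengths $2,\dots,n$.
\end{thm}

(An alternative whose index is not positive counts as false.) Nash-Williams~\cite{nw2} also proposed an analogue of P\'osa's theorem, in which essentially only the first alternatives are kept. Here we obtain a smaller error, as long as the middle terms of the degree sequences are somewhat larger than $n/2$.

\begin{thm}\label{thm:posa}
For every $\eta>0$ there is an $n_0$ such that every digraph on $n\ge n_0$ vertices with
\[
d^+_i,d^-_i\ge\min\{i+8\sqrt i,\ (1/2+\eta)n\}\qquad\text{for all }i
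\]
is Hamiltonian.
\end{thm}

We stress that these results are approximate. They do not settle either conjecture of Nash-Williams.

Theorem~\ref{thm:chvatal} follows from our main result, which concerns expansion. A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$ at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. It was proved in~\cite{KOT} that robust outexpanders of linear minimum semidegree are Hamiltonian (see Theorem~\ref{thm:KOT}). This has become one of the standard ways of finding Hamilton cycles in dense digraphs. We show that much less is needed.

Write $e(S,T)$ for the number of edges $xy$ with $x\in S$ and $y\in T$, where $S$ and $T$ may intersect. Call a digraph on $n$ vertices a \emph{$(\nu,d)$-expander} if
\[
e(S,T)\ge d\min\{|S|,|T|\}\quad\text{whenever}\quad |S|+|T|\ge n-\nu\min\{|S|,|T|\}.
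\]
This asks for at most $dn$ edges between any two sets, and it allows vertices of bounded degree.

\begin{thm}\label{thm:main}
For every $\nu>0$ there is an integer $d$ such that every $(\nu,d)$-expander with $n$ vertices and at least $\nu n^2$ edges is Hamiltonian.
\end{thm}

In particular, the threshold $\nu n$ for the number of inneighbours in the definition of a robust outexpander can be replaced by a constant.

\begin{cor}\label{cor:robust}
For all $\nu,\eta>0$ there are integers $C$ and $n_0$ such that the following holds. Let $G$ be a digraph on $n\ge n_0$ vertices in which all out- and indegrees are at least $\eta n$. Suppose that for every $S\subseteq V(G)$ with $\eta n/4<|S|<(1-\eta/4)n$ at least $|S|+\nu n$ vertices have at least $C$ inneighbours in $S$. Then $G$ is Hamiltonian.
\end{cor}

The closest earlier result is that of Lo and Patel~\cite{LP}, who allowed the parameters in the theorem of~\cite{KOT} to be small negative powers of $n$. See also DeBiasio~\cite{DeB} for a regularity-free treatment of robust expanders. For sparse undirected graphs, Hamiltonicity has been derived from expansion by a large factor~\cite{DMMPS} and from weaker expansion in regular graphs~\cite{BJ,LT}. A lemma on Hamilton cycles in expanding digraphs also appears in~\cite{LAC}. The digraphs in Theorem~\ref{thm:chvatal} may expand only by a factor close to $1$, and their degrees may range from a constant to $n-1$.

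The idea behind Theorem~\ref{thm:main} is as follows. We use the density only to find a single regular pair $(A,B)$. It then suffices to partition $G$ into suitable paths from $B$ to $A$. We construct an ordering of the vertices and two matchings of forward edges. One gives a successor to every vertex outside $A$, and the other gives a predecessor to every vertex outside $B$. Each of these two problems has room to spare, and the Mendelsohn--Dulmage theorem combines their solutions. Building paths from matchings between random layers is a well-known device, see e.g.~\cite{FKL}. Ai, Hao and Shi~\cite{AHS} also apply Hall's theorem to forward edges and then close up the paths inside a structure reserved in advance.

In Section~\ref{sec:ex} we give some examples. In Section~\ref{sec:deduce} we deduce Theorem~\ref{thm:chvatal} and Corollary~\ref{cor:robust} from Theorem~\ref{thm:main}. Section~\ref{sec:tools} lists the tools we need. We construct the path partition in Section~\ref{sec:paths} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:posa} is independent of the rest and is given in Section~\ref{sec:posa}.

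\section{Extremal examples}\label{sec:ex}

The coefficient $1+\eta$ of $i$ in Theorem~\ref{thm:chvatal} cannot be replaced by a number below $1$. This is shown by a standard example (see~\cite{KOT}). Let $k:=\lfloor n/4\rfloor$, and join each of $k$ independent vertices in both directions to the same $k$ vertices of a complete digraph of order $n-k$. The resulting digraph is not Hamiltonian. But for fixed $\eps>0$ and $C$ it satisfies $d^+_i,d^-_i\ge(1-\eps)i+C$ for all $i<n/2$ if $n$ is large.

Some robustness is necessary in Corollary~\ref{cor:robust}, as one cannot take $C=1$. Indeed, let $n=5m$ and join a complete digraph $K$ of order $m$ in both directions to all vertices of $2m$ disjoint $2$-cycles. All semidegrees exceed $n/5$, and every set $S$ of at least two vertices has at least $\min\{n,|S|+n/5\}$ outneighbours. However, deleting $K$ leaves more than $|K|$ components.

\section{Notation and the proofs of Theorem~\ref{thm:chvatal} and Corollary~\ref{cor:robust}}\label{sec:deduce}

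The edge $xy$ has \emph{tail} $x$ and \emph{head} $y$. We write $N^+_G(x)$ and $N^-_G(x)$ for the out- and inneighbourhood of $x$, and $\delta^0(G)$ for the smallest out- or indegree in $G$. A \emph{matching} is a set of edges with distinct tails and distinct heads. So a vertex may occur once as a tail and once as a head, and a matching forms disjoint directed paths and cycles. A \emph{linear forest} is a matching without cycles. We regard it as a partition of $V(G)$ into paths, some of which may be single vertices. A vertex is \emph{initial} if it is not a head and \emph{final} if it is not a tail. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

\begin{proof}[Proof of Theorem~\ref{thm:chvatal}]
We may assume that $\eta\le1$. Put $\nu:=\eta^2/144$, let $d$ be given by Theorem~\ref{thm:main} and let $C\ge4d/\nu$. By the first condition for $i=1$, either $d^+_1\ge C$ or more than $C$ vertices have indegree $n-1$. In both cases all outdegrees are at least $C$. The same holds for the indegrees, so $n>\delta^0(G)\ge C$.

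Consider $S,T$ with $|S|+|T|\ge n-\nu m$, where $m:=\min\{|S|,|T|\}$. By reversing all edges if necessary, we may assume that $m=|S|$. If $m\le C/4$, then every vertex of $S$ has at least $C-2m\ge d$ outneighbours in $T$, and so $e(S,T)\ge dm$.

So suppose that $m>C/4$. Put $m':=\min\{m,\lfloor n/2\rfloor\}\ge m/3$ and $i:=\lfloor(1-\eta/4)m'\rfloor$. Then $1\le i<n/2$ and
\[
|S|-i\ge\eta m'/4,\qquad i+s_i\ge(1+\eta/2)m',\qquad n-|T|\le(1+\eta/4)m'.
\]
(If $m>n/2$, the last inequality follows from $|T|\ge m$.) If $d^+_i\ge i+s_i$, then at least $|S|-i$ vertices of $S$ have outdegree at least $i+s_i$. Each of them has at least $\eta m'/4$ outneighbours in $T$. Otherwise at least $i+s_i$ vertices have indegree at least $n-i$. At least $\eta m'/4$ of these lie in $T$, and each has at least $|S|-i$ inneighbours in $S$. In both cases
\[
e(S,T)\ge(\eta m'/4)^2\ge\nu m^2\ge dm.
\]
So $G$ is a $(\nu,d)$-expander, and the case $S=T=V(G)$ shows that it has at least $\nu n^2$ edges. By Theorem~\ref{thm:main}, $G$ is Hamiltonian.

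For the other cycle lengths we increase $C$ by one and follow~\cite[Section~3]{KOT}. The argument there shows that the degree conditions of Conjecture~\ref{conj:nw}, which are implied by ours, give a vertex $x$ with $d^+(x)+d^-(x)\ge n$. The $j$th term of each degree sequence of $G-x$ is at least the corresponding term for $G$ minus one. So $G-x$ satisfies our conditions with $C-1$ in place of $C$, and thus has a Hamilton cycle $x_1\dots x_{n-1}$. Let $2\le t\le n$. Since $d^+(x)+d^-(x)>n-1$, there is a $j$ such that both $xx_j$ and $x_{j+t-2}x$ are edges, with indices modulo $n-1$. This yields a cycle of length $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
We may assume that $\nu\le\eta\le1$. Let $d$ be given by Theorem~\ref{thm:main} for $\nu/2$, and let $C\ge2d/\nu$ and $n_0\ge2d/\eta$. As $G$ has at least $\eta n^2$ edges, we only have to show that it is a $(\nu/2,d)$-expander. Let $|S|+|T|\ge n-\nu m/2$, where $m:=\min\{|S|,|T|\}$. If $m\le\eta n/4$, then the larger set misses at most $\eta n/2$ vertices, so $e(S,T)\ge m\eta n/2\ge dm$. The same bound holds if $|S|\ge(1-\eta/4)n$. In the remaining case at least $\nu n/2$ vertices of $T$ have at least $C$ inneighbours in $S$, so $e(S,T)\ge dn\ge dm$.
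\end{proof}

\section{Regular pairs and other tools}\label{sec:tools}

Given disjoint vertex sets $A$ and $B$, the \emph{density} of $(A,B)$ is $e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if for all $X\subseteq A$ and $Y\subseteq B$ with $|X|>\eps|A|$ and $|Y|>\eps|B|$ the densities of $(X,Y)$ and $(A,B)$ differ by less than $\eps$.

\begin{lemma}\label{lem:pair}
Let $1/n\ll\rho\ll\eps\ll\nu\le1$. Every digraph with $n$ vertices and at least $\nu n^2$ edges contains an $\eps$-regular pair $(A,B)$ of density at least $\nu/2$ with $|A|=|B|\ge\rho n$ such that
\begin{itemize}
\item[$(*)$] every vertex of $A$ has at least $\nu|A|/4$ outneighbours in $B$, and every vertex of $B$ has at least $\nu|A|/4$ inneighbours in $A$.
\end{itemize}
\end{lemma}

This is a standard consequence of the Diregularity lemma of Alon and Shapira~\cite{AS}. That lemma gives an $\eps^2$-regular pair of density at least $3\nu/4$ whose classes have the same size $m\ge2\rho n$. One then deletes $\lfloor\eps^2m\rfloor$ vertices from each class, including all those which have fewer than $\nu m/2$ neighbours in the other class.

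The next result will only be applied inside this one pair.

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
Let $1/k\ll\nu'\le\tau\ll\gamma<1$. Every robust $(\nu',\tau)$-outexpander $D$ on $k$ vertices with $\delta^0(D)\ge\gamma k$ is Hamiltonian.
\end{thm}

Matchings in our sense are just the matchings of the bipartite graph whose two classes are a set of tails and a set of heads. So the Mendelsohn--Dulmage theorem takes the following form.

\begin{thm}[Mendelsohn and Dulmage~\cite{MD}]\label{thm:MD}
For any matchings $M^+$ and $M^-$ in a digraph there is a matching $M\subseteq M^+\cup M^-$ such that every tail of $M^+$ is a tail of $M$ and every head of $M^-$ is a head of $M$.
\end{thm}

Finally, we use the inequalities of Chernoff and Hoeffding, as well as the following form of the Local lemma (see e.g.~\cite{AlSp}).

\begin{lemma}\label{lem:LLL}
Consider $N$ events, each of probability at most $q$ and each mutually independent of all but at most $D\ge1$ of the others. If $4qD\le1$, then with probability at least $(1-2q)^N$ none of them occurs.
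\end{lemma}

\section{Path partitions of expanders}\label{sec:paths}

The following lemma is the main step in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:paths}
Let $1/d\ll\rho\ll\nu\le1$. Let $G$ be a $(\nu,d)$-expander on $n$ vertices, and let $A,B$ be disjoint vertex sets with $|A|=|B|\ge\rho n$ which satisfy~$(*)$. Then $G$ has a linear forest whose set $A'$ of final vertices and whose set $B'$ of initial vertices satisfy the following.
\begin{itemize}
\item[(i)] $A'\subseteq A$ and $B'\subseteq B$.
\item[(ii)] Every vertex of $A$ has at least $\nu^2|A|/64$ outneighbours in $B'$, and every vertex of $B$ has at least $\nu^2|A|/64$ inneighbours in $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V:=V(G)$. Since $e(V,V)\ge dn$, we have $n\ge d$. Choose an integer $J$ with $1/d\ll1/J\ll\rho$ and put
\[
p:=\nu/8,\qquad\sigma:=\nu\rho/4,\qquad\pi:=\sigma/4,\qquad r:=\lfloor\rho d/2\rfloor.
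\]
Note that $\sigma\le p$. Let $c(y):=1-2p$ for $y\in B$ and $c(y):=1-\sigma$ for $y\notin B$.

\medskip\noindent\textbf{Step 1: subdigraphs of bounded degree.}
We claim that $G$ has a spanning subdigraph $H$ in which every $x\notin A$ has outdegree $r$, every $x\in A$ has outdegree $0$, and every $y$ has indegree at most $\lceil c(y)r\rceil$. By the max-flow min-cut theorem, it suffices to show that
\begin{equation}\label{eq:cut}
r|S|\le r\sum_{y\in Q}c(y)+e(S,V\setminus Q)
\end{equation}
for all $S\subseteq V\setminus A$ and $Q\subseteq V$. We may assume that $|S|>\sum_{y\in Q}c(y)$. Put $T:=V\setminus Q$. Since $c(y)\ge1-\nu/4$ for all $y$, we have $|Q|-|S|\le\nu|S|$. Moreover,
\[
|Q|-|S|\le\sigma n+2p|B|\le\nu|A|/2.
\]
As $|S|\le n-|A|$, this gives $|T|\ge|A|/2$, and hence $|Q|-|S|\le\nu|T|$. Thus $|S|+|T|\ge n-\nu\min\{|S|,|T|\}$, and so
\[
e(S,T)\ge d\min\{|S|,\rho n/2\}\ge r|S|.
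\]
This proves~\eqref{eq:cut}.

The hypotheses of the lemma are preserved if we reverse all edges and interchange $A$ and $B$. So there is also a subdigraph $H'$ with the corresponding reversed properties. In particular, every vertex outside $B$ has indegree $r$ in $H'$. All out- and indegrees in $H$ and $H'$ are at most $r$.

\medskip\noindent\textbf{Step 2: random labels.}
Make the following choices independently. Give each vertex a \emph{level}, chosen uniformly from $\{1,\dots,J\}$. Declare each vertex to be \emph{positive}, \emph{negative} or \emph{neutral}, with probabilities $\pi$, $\pi$ and $1-2\pi$. Form $A_0\subseteq A$ and $B_0\subseteq B$ by including each vertex with probability $p$.

For $j<J$ let $U_j$ be the set of vertices of level $j$, and let $W_j$ be the set of neutral vertices of level $j+1$ outside $B_0$. Let $U_J$ be the set of vertices which have level $J$ or are positive. Let $W_J$ be the set of positive vertices outside $B_0$ whose level is not $J$. So $W_1,\dots,W_J$ are disjoint and $W_J\subseteq U_J$. Our aim is to match each $U_j\setminus A$ into $W_j$.

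Let $\alpha_j$ be the probability that a given vertex lies in $U_j$ and let $\beta_j(y):=\prob(y\in W_j)$. Then $\beta_j(y)\ge1/(4J)$. We also have
\begin{equation}\label{eq:room}
\alpha_jc(y)/\beta_j(y)\le1-\sigma/2\qquad\text{for all $j$ and $y$.}
\end{equation}
Indeed, $c(y)/\prob(y\notin B_0)\le1-\sigma$ for every $y$, because $(1-2p)/(1-p)\le1-p$. For $j<J$ the remaining factor is $1/(1-2\pi)=1/(1-\sigma/2)$. For $j=J$ it is at most $(\pi+1/J)/(\pi(1-1/J))\le1+\sigma/2$.

For all $j\le J$, $x\notin A$ and $y\in V$ consider the inequalities
\begin{equation}\label{eq:good}
\sum_{z\in N^+_H(x)\cap W_j}\frac1{r\beta_j(z)}\ge1-\frac\sigma4
\qquad\text{and}\qquad
\frac{|N^-_H(y)\cap U_j|}{r\beta_j(y)}\le1-\frac\sigma4.
\end{equation}
The first random variable has mean $1$. By~\eqref{eq:room}, the second has mean at most $1-\sigma/2+4J/r\le1-\sigma/3$. Each is a sum of at most $r$ independent variables with values in $[0,4J/r]$. So by Hoeffding's inequality, each inequality in~\eqref{eq:good} fails with probability at most
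\[
\exp\bigl(-\sigma^2r/(1152J^2)\bigr)\le q:=\exp(-\sqrt r).
\]
We also require the reversed versions of~\eqref{eq:good}. These use $H'$ instead of $H$, with the directions of the edges and the order of the levels reversed, with positive and negative interchanged, and with $A,A_0$ and $B,B_0$ interchanged.

Altogether this gives at most $4Jn$ bad events. Each of them is determined by the choices at no more than $r$ vertices, and each vertex is relevant to at most $4Jr$ of them. Since $16Jr^2q\le1$, Lemma~\ref{lem:LLL} shows that none of them occurs with probability at least
\[
(1-2q)^{4Jn}\ge\exp(-\nu^2\rho n/1000).
\]
On the other hand, by~$(*)$ and Chernoff's inequality, the probability that (ii) fails with $A_0,B_0$ in place of $A',B'$ is at most $2n\exp(-\nu^2\rho n/256)$. This is smaller, since $n\ge d$. So we can fix an outcome in which no bad event occurs and (ii) holds for $A_0$ and $B_0$.

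Let $S\subseteq U_j\setminus A$ and let $N$ be the set of outneighbours of $S$ in $H$ which lie in $W_j$. By~\eqref{eq:good},
\[
(1-\sigma/4)|S|\le\sum_{y\in N}\frac{|N^-_H(y)\cap S|}{r\beta_j(y)}\le(1-\sigma/4)|N|.
\]
So by Hall's theorem there is a matching $M_j$ whose set of tails is $U_j\setminus A$ and whose heads lie in $W_j$. The reversed inequalities give corresponding reversed matchings.

\medskip\noindent\textbf{Step 3: an ordering of the vertices.}
No vertex of level $J$ is a head of $M_J$. So each such vertex is the first vertex of a (possibly trivial) maximal path of $M_J$. Call these disjoint paths \emph{exit paths}. We discard the rest of $M_J$, and in particular all its cycles. Let $E^+$ be the set of vertices on exit paths other than their first vertices. All vertices of $E^+$ are positive. The reversed construction gives disjoint \emph{entry paths} which end at the vertices of level $1$. The set $E^-$ of their other vertices consists of negative vertices.

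Order $V$ as follows. First list $E^-$, respecting the direction of each entry path. Then list the vertices outside $E^-\cup E^+$ by increasing level. Finally list $E^+$, respecting the direction of each exit path.

Let $M^+$ consist of the edges of the exit paths and of those edges of $M_1\cup\dots\cup M_{J-1}$ whose tails are not in $E^+$. Since the sets $W_j$ are disjoint, $M^+$ is a matching, and none of its heads lies in $B_0$. Its set of tails is $V\setminus A$. Indeed, a vertex outside $A$ which has level $J$ or lies in $E^+$ belongs to $U_J\setminus A$, so its exit path does not stop there. Every other vertex outside $A$ keeps its edge in some $M_j$ with $j<J$.

All edges of $M^+$ point forward in our ordering. This is clear for the exit paths. Any other edge of $M^+$ goes from a vertex of some level $j$ outside $E^+$ to a neutral vertex of level $j+1$, and the latter lies outside $E^-\cup E^+$.

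By symmetry there is a matching $M^-$ of forward edges whose set of heads is $V\setminus B$ and which has no tail in $A_0$. Let $M\subseteq M^+\cup M^-$ be given by Theorem~\ref{thm:MD}. All its edges point forward, so $M$ is a linear forest. Every vertex outside $A$ is a tail of $M$, while no vertex of $A_0$ is a tail of $M^+$ or $M^-$. Hence $A_0\subseteq A'\subseteq A$, and similarly $B_0\subseteq B'\subseteq B$. This proves (i) and (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $\nu\le1$. Put $\gamma:=\nu^2/64$ and choose constants with
\[
1/d\ll\rho\ll\eps\ll\tau\ll\nu.
\]
Let $G$ be a $(\nu,d)$-expander with $n$ vertices and at least $\nu n^2$ edges. As before, $n\ge d$. Let $(A,B)$ be the pair given by Lemma~\ref{lem:pair}. Lemma~\ref{lem:paths} partitions $V(G)$ into paths $P_1,\dots,P_k$, where $P_i$ runs from some $b_i\in B$ to some $a_i\in A$. By (i) and (ii) we have $\gamma|A|\le k\le|A|$.

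Define a digraph $D$ on $\{1,\dots,k\}$ by including the edge $ij$ whenever $i\ne j$ and $a_ib_j\in E(G)$. By (ii),
\[
\delta^0(D)\ge\gamma|A|-1\ge\gamma k/2.
\]
Consider $S\subseteq V(D)$ with $\tau k<|S|<(1-\tau)k$. The set $A_S:=\{a_i:i\in S\}$ has more than $\eps|A|$ elements. Since $(A,B)$ is $\eps$-regular, all but at most $\eps|B|\le\tau k/2$ vertices of $B$ have at least $(\nu/2-\eps)|S|$ inneighbours in $A_S$. So at least $k-\tau k/2\ge|S|+\tau k/2$ vertices of $D$ have at least $(\nu/2-\eps)|S|-1\ge\nu\tau k/4$ inneighbours in $S$. Thus $D$ is a robust $(\nu\tau/4,\tau)$-outexpander.

As $k\ge\gamma\rho d$ is large, Theorem~\ref{thm:KOT} gives a Hamilton cycle of $D$. Traversing the paths $P_i$ in the order given by this cycle yields a Hamilton cycle of $G$.\qed

\section{P\'osa-type conditions}\label{sec:posa}

To prove Theorem~\ref{thm:posa} we first cover the vertices of small degree by a greedy procedure. The danger is that the neighbours of an endvertex are gradually swallowed by its own path. We will keep count of this and treat such a vertex early.

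\begin{lemma}\label{lem:greedy}
Let $F_0$ be a linear forest in a digraph $G$, and let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be two orderings of $V(G)$. Suppose that
\begin{itemize}
\item for all $i\le k$, at least $i+7\sqrt i$ outneighbours of $x_i$ are initial in $F_0$,
\item for all $j\le\ell$, at least $j+7\sqrt j$ inneighbours of $y_j$ are final in $F_0$.
\end{itemize}
Then $F_0$ extends to a linear forest in which none of $x_1,\dots,x_k$ is final and none of $y_1,\dots,y_\ell$ is initial.
\end{lemma}

\begin{proof}
Call an edge \emph{available} if adding it to the current linear forest gives a larger linear forest. Starting from $F_0$, we proceed in rounds $t=1,\dots,\max\{k,\ell\}$. Round $t$ has three parts.
\begin{itemize}
\item[(a)] If $t\le k$ and $x_t$ is final, give an \emph{in-mark} to the initial vertex of its path. Then add the available edge $x_ty_j$ for which $j$ is smallest.
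\item[(b)] If $t\le\ell$ and $y_t$ is initial, give an \emph{out-mark} to the final vertex of its path. Then add the available edge $x_iy_t$ for which $i$ is smallest.
\item[(c)] As long as some initial vertex $y_j$ with $j\le\ell$ has at least $\sqrt t$ in-marks, add any available edge into it. Likewise, as long as some final vertex $x_i$ with $i\le k$ has at least $\sqrt t$ out-marks, add any available edge out of it.
\end{itemize}
We only have to show that the required edges are always available.

Give each mark from round $s$ the weight $1/\sqrt s$. Every edge added in (c) is caused by marks of total weight at least $1$, and no mark is used twice. So at most $2\sum_{s\le t}s^{-1/2}\le4\sqrt t$ edges are added in (c) during the first $t$ rounds.

By symmetry, we may suppose that an edge into $y_j$ is required in round $t$. Then $t\le j$, and by part (c) of the previous round $y_j$ has at most $\sqrt t+1$ in-marks. Let $z$ be an inneighbour of $y_j$ which is final in $F_0$ and for which $zy_j$ is not available. At most one such $z$ is still final, namely the final vertex of the path starting at $y_j$. At most $4\sqrt t$ such $z$ became tails in (c). If $z$ became a tail in (b), then its successor is one of $y_1,\dots,y_{j-1}$. The same holds if $z$ became a tail in (a), unless $y_j$ was the initial vertex of its path at that time. In the latter case $y_j$ received an in-mark. So the number of such $z$ is at most
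\[
1+4\sqrt t+(j-1)+(\sqrt t+1)<j+7\sqrt j.
\]
Hence some edge into $y_j$ is available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posa}]
We may assume that $\eta<1/2$. Let $X$ be the set of vertices of outdegree at least $(1/2+\eta)n$, and let $Y$ be the set of vertices of indegree at least $(1/2+\eta)n$. Order the vertices as $x_1,\dots,x_n$ by increasing outdegree and as $y_1,\dots,y_n$ by increasing indegree. Put $k:=n-|X|$ and $\ell:=n-|Y|$. Then $d^+(x_i)\ge i+8\sqrt i$ for $i\le k$ and $d^-(y_j)\ge j+8\sqrt j$ for $j\le\ell$.

A \emph{switch} is a quadruple $(a,a',b,b')$ of distinct vertices such that $ab$, $ab'$, $a'b$ and $a'b'$ are edges. It \emph{serves} a pair $(x,y)\in X\times Y$ if $b,b'\in N^+(x)$ and $a,a'\in N^-(y)$. Fewer than $n/2$ vertices have outdegree below $n/2$. So at least $\eta n$ vertices of $N^-(y)$ have outdegree at least $n/2$, and each of these has at least $\eta n$ outneighbours in $N^+(x)$. Thus $e(N^-(y),N^+(x))\ge\eta^2n^2$. Two applications of the Cauchy--Schwarz inequality now show that $(x,y)$ is served by at least $\eta^8n^4-O(n^3)$ switches.

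For each $i\le\min\{k,\log^5n\}$ fix $\lceil i+7\sqrt i\rceil$ outneighbours of $x_i$, and do the same for the inneighbours of the $y_j$. Let $U$ be the set of all these neighbours, so $|U|\le\log^{11}n$. Choose $h:=\lceil\log^2n\rceil$ quadruples of vertices independently and uniformly at random. With probability tending to $1$, their $4h$ entries are distinct and avoid $U$. By Chernoff's inequality, with probability tending to $1$ every pair in $X\times Y$ is served by at least $2/\eta$ of them. Fix a choice with both properties. Let $F_0$ consist of the edges $ab$ and $a'b'$ of all chosen quadruples which are switches.

The edges of $F_0$ avoid $U$, and $|F_0|\le2h\le\sqrt i$ for all $i>\log^5n$. So by Lemma~\ref{lem:greedy} there is a linear forest $F\supseteq F_0$ whose final vertices lie in $X$ and whose initial vertices lie in $Y$. Choose $F$ with as few paths as possible, and call these $P_1,\dots,P_m$, with indices modulo $m$.

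We claim that $m\le2/\eta$. To see this, we may assume that $m\ge3$. Let $x$ be the final vertex of $P_i$ and let $y$ be the initial vertex of $P_{i+1}$. By minimality, no edge goes from the final vertex of one path to the initial vertex of another. So at least $(1/2+\eta)n-1$ edges $uv\in F$ satisfy $xv\in E(G)$, and the same bound holds for those with $uy\in E(G)$. Hence at least $2\eta n-2-2h\ge\eta n$ edges $uv\in F\setminus F_0$ satisfy both. All of them lie on $P_i\cup P_{i+1}$, as otherwise replacing $uv$ by $xv$ and $uy$ would reduce the number of paths. Summing over $i$ gives $m\eta n\le2n$, as claimed.

Join the final vertex of each $P_i$ to the initial vertex of $P_{i+1}$ by a fictitious edge. This gives a spanning cycle containing $F_0$. Since $m\le2/\eta$, we can assign distinct chosen switches to the fictitious edges so that each switch serves its edge. Let $(a,a',b,b')$ be assigned to $xy$. We may assume that $ab$ precedes $a'b'$ on the path from $y$ to $x$ along the current cycle. Then
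\[
y\dots a\,b'\dots x\,b\dots a'\,y
\]
is a spanning cycle in which $xy$, $ab$ and $a'b'$ have been replaced by edges of $G$, while all other edges are retained. Doing this for each fictitious edge in turn yields a Hamilton cycle of $G$.
\end{proof}

\end{document}
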